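\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}\ }

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\wt}{\operatorname{wt}}

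\begin{document}

\begin{center}
{\LARGE\bf Deformations and degenerations of\\[2mm]
isogenies of hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An isogeny is a dominant rational map between hyperk\"ahler manifolds of
the same dimension. We call it folded if, outside codimension three, one
blow-up resolves it and the exceptional divisor is immersed in the target.
We prove that if $M$ has a folded self-map acting on the transcendental
lattice by an integer, then all members of any projective family through
$M$ which preserves its Picard lattice have self-maps of the same degree.
We use this to show that no projective K3 surface of Picard rank one has a
folded self-map whose degree is the square of a prime.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Isogenies and the Picard lattice}

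The automorphisms of a hyperk\"ahler manifold can be read from its periods
and its K\"ahler cone. Amerik and Verbitsky \cite{AV} used this to produce
automorphisms of infinite order in every deformation class with
$b_2\geq 5$. They also pointed to a harder problem, for which no such
description is available: to find the dominant rational maps of degree
greater than one, or {\bf isogenies}.

Lagrangian fibrations give isogenies by multiplication along the fibres,
and such fibrations are now known to exist whenever there is a non-zero
nef isotropic line bundle (\cite{EM}, \cite{OA}). A projective manifold of
Picard rank one has no fibration. It may still have a self-map: Voisin
\cite{Vo} found one of degree 16 on the variety of lines of a cubic
fourfold, and it is the source of the potential density of rational points
on these varieties (\cite{AVo}, \cite{Xu}).

A very general polarized K3 surface is expected to have no such map.
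Dedieu \cite{De} found numerical constraints on these maps, and showed that
their absence would follow from the irreducibility of universal Severi
varieties. A proof by degeneration was announced in a preprint of Xi Chen
\cite{Ch}. The question is still posed as Problem 8 in \cite{JS}, and we
do not use the results of \cite{Ch}. Note also that a statement on very
general surfaces says nothing about a given surface of Picard rank one,
such as one defined over a number field.

Our first result provides the link between a given manifold and its
deformations. It concerns {\bf folded} isogenies, those with the simplest
possible indeterminacy (Definition \ref{folded}), and it holds in any
dimension and any deformation class.

\begin{theorem}\label{main-def}
Let $M$ be a projective hyperk\"ahler manifold of dimension $2r$ with a
folded self-map which acts on the transcendental lattice as an integer
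$a$. Let ${\mathcal M}\to S$ be a smooth projective family over an
irreducible variety, having $M$ as a fibre. Assume that $\Pic(M)_\Q$ is
spanned by restrictions of line bundles on ${\mathcal M}$. Then every
fibre has a dominant rational self-map of degree $a^{2r}$, which multiplies
the symplectic form by $a$.
\end{theorem}

\begin{proof} Corollary \ref{every-fibre}.\end{proof}

The degree of a self-map of a K3 surface of Picard rank one is always a
square (Remark \ref{square}). We treat the squares of primes.

\begin{theorem}\label{main-K3}
Let $X$ be any complex projective K3 surface of Picard rank one, and $p$ a
prime. Then $X$ has no dominant rational self-map of degree $p^2$ which is
resolved by blowing up distinct points, with the exceptional curves
immersed in $X$.
\end{theorem}

\begin{proof} Corollary \ref{no-maps}.\end{proof}

To prove it, write $f^*H=lH$, where $H$ is ample. We obtain two
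incompatible bounds for $l$. The Hodge index theorem on the fibre product
of $f$ with itself gives $l<p^2$ (Section \ref{sec-index}). The idea of
using this fibre product comes from Kulikov's work on the Chisini
conjecture \cite{Ku2}. On the other hand, we can deform $f$ and then let
the surface degenerate. In a degeneration of type II, the map induces
either an endomorphism of degree $p^2$ of an elliptic curve, or a map of an
interval with $p$ monotone branches. Both cases give $l\geq p^2$ (Section
\ref{sec-degen}), and this half needs no assumption on the indeterminacy.
Type II degenerations, and the action of a self-map on their components of
discrepancy zero, were already used for this problem by Chen \cite{Ch}. We
work with the essential skeleton of \cite{KS} and \cite{MN}.

\begin{remark}
Theorem \ref{main-K3} falls short of the full question. We do not exclude
maps which are not folded, nor maps of degree $a^2$ with $a$ composite.
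Remark \ref{limits} explains where each restriction is used.
\end{remark}

\section{Isogenies: basic results}

\subsection{Folded isogenies}

By a {\bf hyperk\"ahler manifold} we mean a simply connected compact
K\"ahler manifold whose holomorphic 2-forms are the multiples of a
symplectic form $\Omega$. The {\bf transcendental lattice} $T$ is the
orthogonal complement of the Picard lattice in $H^2(M,\Z)$.

Let $f:M\dashrightarrow M'$ be an isogeny of projective hyperk\"ahler
manifolds of dimension $2r$. The pullback of a symplectic form is a
symplectic form. Hence $f$ is \'etale outside its indeterminacy locus
$\Ind(f)$. This locus has codimension at least two, so $f^*$ is defined on
$H^2$ and on $\Pic$. If $M=M'$, then $f^*\Omega=a\Omega$ for a constant
$a$, the {\bf multiplier} of $f$. Integration of the volume form gives
$\deg f=|a|^{2r}$.

\begin{definition}\label{folded}
The isogeny $f$ is {\bf folded} if there is a closed subvariety
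$Z\subset M$ of codimension at least three with the following properties.
\begin{description}
\item[(i)] $I=\Ind(f)\setminus Z$ is smooth of pure codimension two.
\item[(ii)] If $\pi:\tilde M\to M\setminus Z$ is the blow-up of $I$, then
$g=f\circ\pi$ is a morphism.
\item[(iii)] The restriction of $g$ to the exceptional divisor $E$ is an
immersion, not necessarily injective.
\end{description}
\end{definition}

For surfaces $Z$ is empty, and this is the hypothesis of Theorem
\ref{main-K3}. Examples are the quotient by a symplectic involution of a
K3 surface, and multiplication by 2 on an elliptic K3 surface with a
section and 24 nodal fibres.

\begin{remark}\label{normal-form}
Near each point of $E$ the map $g$ is a {\bf fold}: in suitable coordinates
it is $(u,v)\mapsto(u,v^2)$, with $u\in\C^{2r-1}$. Indeed, choose
coordinates $(u,b)$ on $M'$ in which the image of the germ of $E$ is
$b=0$. The pullback of $u$ and an equation $v$ of $E$ are coordinates on
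$\tilde M$. The Jacobian of $g$ vanishes on $E$ to order one, as that of
$\pi$ does. Therefore $g^*b$ is $v^2$ times a unit, which can be absorbed
in $v$.
\end{remark}

Let $f:X\dashrightarrow Y$ be a folded isogeny of K3 surfaces, of degree
$n$. Denote the components of $E$ by $E_i$, and put $C_i=g_*E_i$. For
$A\in H^2(Y)$ we have $g^*A=\pi^*f^*A-\sum(A\cdot C_i)E_i$, which gives
\begin{equation}\label{pullback-square}
(f^*A)^2=nA^2+\sum_i(A\cdot C_i)^2 .
\end{equation}
An isogeny of K3 surfaces contracts no curves, so pullback on $H^2$ is
compatible with composition.

\begin{remark}\label{square}
(Compare \cite{De}.) Let $f$ be a self-map of degree $n$ of a projective K3
surface of Picard rank one. Then $f^*$ multiplies the intersection form of
$T$ by $n$. The rank of $T$ is 21, so comparison of determinants shows that
$n$ is a square. The rational Hodge isometry $f^*/\sqrt n$ of an
odd-dimensional space has an eigenvalue $\pm1$. The corresponding
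eigenspace is a Hodge substructure, and $T_\Q$ is irreducible. Thus $f^*$
acts on $T$ as an integer $a$, with $a^2=n$.
\end{remark}

\subsection{Divisorial valuations}

Let $X$ be a smooth projective geometrically connected variety over
$K=\C((t))$, with a nowhere vanishing form $\omega$ of top degree. We
consider valuations of $\overline K(X)$ extending the $t$-adic one, with
$v(t)=1$. Such a valuation is {\bf divisorial} if its residue field has
transcendence degree $\dim X$ over $\C$. After a finite extension of $K$,
it is given by a component $V$ of multiplicity one in the special fibre of
a normal model. The model is smooth over the base at the generic point of
$V$. Write $\omega=h\omega_0$ there, where $\omega_0$ generates the
relative canonical sheaf. The number $\wt(v)=v(h)$ is the {\bf weight} of
$v$; up to normalization it is the weight function of \cite{MN}. If
$\wt(v)=0$, then $\omega$ restricts to a non-zero rational form on $V$, its
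{\bf residue}.

\begin{lemma}\label{weight}
Let $f:X\dashrightarrow X$ be a rational map with $f^*\omega=c\,\omega$,
where $c\in\C^*$. For $v$ divisorial, $F(v)=v\circ f^*$ is divisorial of
the same weight. If this weight is zero, the induced map of residue fields
takes the residue of $\omega$ at $F(v)$ to $c$ times its residue at $v$.
\end{lemma}

\begin{proof}
The extension of function fields defined by $f$ is finite, hence so is the
extension of residue fields. Thus $F(v)$ is divisorial. Extend $K$ so that
both valuations are given by components of multiplicity one. Their
valuation rings have a common uniformizer, and the residue characteristic
is zero. So $f$ is \'etale at the generic point of the component of $v$,
and it pulls back a generator of the relative canonical sheaf to a
generator.
\end{proof}

Let $H$ be an ample line bundle on $X$. An extension of $H$ to a model
defines $v(\sigma)$ for non-zero $\sigma\in H^0(X,H^j)$. For fixed $v$,
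another extension changes $v(\sigma)$ by $j$ times a constant. The next
lemma is a standard estimate of Izumi type; see \cite{BFJ}.

\begin{lemma}\label{izumi}
Let $v,v'$ be divisorial valuations. Fix a smooth projective model $V$ of
the residue field of $v$, with an ample class. There is a constant $C$ such
that for all $j\geq1$ and all non-zero $\sigma,\sigma'\in H^0(X,H^j)$:
\begin{description}
\item[(i)] $|v(\sigma)-v'(\sigma)|\leq Cj$;
\item[(ii)] if $v(\sigma)=v(\sigma')$, the residue of $\sigma/\sigma'$ has
polar divisor of degree at most $Cj$ on $V$.
\end{description}
\end{lemma}

\begin{proof}
After a fixed extension of $K$, choose a regular projective model whose
special fibre $\sum b_iV_i$ has simple normal crossings, and on which $v$
and $v'$ are given by components of multiplicity one. Extend $H$ to it, and
let $A$ be relatively ample. Let $\sum a_iV_i$ be the vertical part of the
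divisor of $\sigma$. The horizontal part is effective, so for each $i$
\[
\sum_k a_k\,(V_k\cdot V_i\cdot A^{\dim X-1})
\leq j\,(H\cdot V_i\cdot A^{\dim X-1}).
\]
Subtracting a rational multiple of the fibre does not change the left
side. So we may assume that all $a_k\geq0$ and that one of them is zero.
If $a_i=O(j)$, the inequality gives $a_k=O(j)$ for each $V_k$ meeting
$V_i$. The fibre is connected, and (i) follows, for any two of its
components.

For (ii), the choice of $V$ only affects the constant, so let $V$ be the
component of $v$. Multiply both sections by a scalar to get
$v(\sigma)=v(\sigma')=0$. By (i), their poles along the other components
have order $O(j)$. Their restrictions to $V$ are therefore sections of the
$j$-th power of a fixed line bundle.
\end{proof}

\section{Deformations of folded isogenies}

We keep the notation of Theorem \ref{main-def}. After a resolution we may
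assume that $S$ is smooth. Let $H$ be a relatively ample bundle whose
restriction embeds $M$ as a projectively normal variety.

\begin{proposition}\label{generic}
Over a finite extension of $\C(S)$, the generic fibre of ${\mathcal M}$ has
a dominant rational self-map with multiplier $a$. If $f^*H=H^l$ on $M$,
this map is given by forms of degree $l$ in the embedding defined by $H$.
\end{proposition}

\begin{proof}
Let $R$ be the completed local ring of $S$ at the point corresponding to
$M$. Let $A$ run over the quotients of $R$ by the powers of its maximal
ideal, and let $M'_A$ be the given family over $A$. We regard it as a
deformation of the target of $f$, and construct a matching deformation of
the source. We work in the analytic topology. All constructions are
compatible with change of $A$.

\step{1} {\em The immersion $E\to M$ deforms.} A fibre of $E\to I$ is an
immersed rational curve in $M$. Its normal bundle $N$ has degree $-2$ and
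contains the subbundle $\OO^{2r-2}$, its normal bundle in $E$. Hence
$N=\OO^{2r-2}\oplus\OO(-2)$.

We use a dimension count familiar from \cite{Ra} and \cite{AV2}. The
deformation space of this curve in the Kuranishi family has dimension at
least
\[
\chi(N)+\dim\Def(M)=2r-3+\dim\Def(M).
\]
As a set, it lies over the smooth hypersurface $D\subset\Def(M)$ where the
class of the curve remains a Hodge class. So the space ${\mathcal R}$ of
curves in the family over $D$ has dimension at least $2r-2+\dim D$ at our
curve. Since $h^0(N)=2r-2$, the map ${\mathcal R}\to D$ is smooth there.

The class of the curve is dual to an element of $\Pic(M)_\Q$, so our family
is induced from $D$. The classifying map from $I$ to the central fibre of
${\mathcal R}$ is \'etale, because its differential is an isomorphism onto
$H^0(N)$. It lifts uniquely to an \'etale map $I_A\to{\mathcal R}_A$. The
universal curve gives a deformation $E_A\to M'_A$ of the immersion.

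\step{2} {\em The morphism $g$ deforms.} Outside $E$ the map $g$ is a
local isomorphism, and we pull back the structure sheaf of $M'_A$. Near
$x\in E$, the manifold $\tilde M$ is the double cover $v^2=b$ of Remark
\ref{normal-form}. Lift $b$ to an equation $b_A$ of the image of the germ
$(E_A,x)$, and take the double cover $v^2=b_A$. Two equations of the same
germ differ by a unit, and a square root of the reduction of a unit lifts
uniquely. Therefore these local models glue canonically. We get a flat
deformation $\tilde M_A$, containing $E_A$ as a Cartier divisor, and a
morphism $g_A:\tilde M_A\to M'_A$.

\step{3} {\em The source deforms.} Let $\iota:M\setminus Z\to M$ be the
inclusion. We have $\pi_*\OO=\OO$ and $R^1\pi_*\OO=0$. As $Z$ has
codimension at least three, also $\iota_*\OO=\OO$ and $R^1\iota_*\OO=0$.
By induction on the length of $A$, the sheaf
$\iota_*\pi_*\OO_{\tilde M_A}$ is flat over $A$ with reduction $\OO_M$.
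Lifting local coordinates identifies it locally with $\OO_M\otimes A$. It
is thus the structure sheaf of a deformation $M_A$ of $M$, and $g_A$ gives
a morphism $f_A$ from $M_A\setminus\Ind(f)$ to $M'_A$, defined at least
outside $Z$.

\step{4} {\em The two deformations agree.} Let $\Omega'_A$ be a relative
symplectic form on $M'_A$. The relative de Rham complex resolves the
constant sheaf $A$, so this form has a class in $H^2(M,\C)\otimes A$. The
class lies in $T\otimes A$, by the hypothesis on line bundles. By Hartogs'
theorem, $f_A^*\Omega'_A$ extends to $M_A$. Removing a subvariety of
codimension two does not change $H^2$, so the class of the extension is
$f^*[\Omega'_A]=a[\Omega'_A]$. The formal deformations $(M_A)$ and $(M'_A)$
thus have the same period. By the local Torelli theorem they are
isomorphic. We identify them; then $f_A^*\Omega'_A=a\Omega'_A$.

\step{5} {\em The map is algebraic.} There are integers $\mu_i\geq0$ with
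$g^*H\otimes\OO(\sum\mu_iE_i)=\pi^*f^*H$. By the vanishing used in Step 3,
the line bundle $g_A^*H\otimes\OO(\sum\mu_iE_{i,A})$ descends and extends
to a deformation $L_A$ of $f^*H$ on $M_A$. The homogeneous coordinates of
the embedding pull back to sections of $L_A$. By Grothendieck's existence
theorem these data come from a line bundle $L$ on ${\mathcal M}_R$ and
sections of it. The sections satisfy the equations of ${\mathcal M}_R$, and
the rational map they define multiplies the symplectic form by $a$, since
both statements hold over every $A$. In particular this map is dominant on
the generic fibre.

If $f^*H=H^l$, then $L\cong H^l$, because $H^1(M,\OO)=0$. In general,
multiply our sections by a non-zero section of $H^l\otimes L^{-1}$, with
$l$ large. By projective normality and Nakayama's lemma, the map is given
by forms of degree $l$ over the fraction field of $R$. The tuples of such
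forms which define a self-map with multiplier $a$ make up a constructible
set over $\C(S)$. It is non-empty, so it has a point over a finite
extension.
\end{proof}

\begin{corollary}\label{every-fibre}
Every fibre of ${\mathcal M}\to S$ has a dominant rational self-map with
multiplier $a$.
\end{corollary}

\begin{proof}
Choose a curve through the given point of $S$, general enough for the map
of Proposition \ref{generic} to be defined over a finite extension of its
function field. Completing, we get a self-map with multiplier $a$ of the
generic fibre of a smooth family over $\C[[t]]$. Take $\omega=\Omega^r$,
with $\Omega$ a relative symplectic form. The special fibre gives the only
divisorial valuation of weight zero. By Lemma \ref{weight} this valuation
is fixed, so the map restricts to a dominant self-map of the special fibre.
The identity $f^*\Omega=a\Omega$ restricts with it.
\end{proof}

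\section{The Hodge index theorem and an upper bound}\label{sec-index}

\subsection{The fibre product}

Let $f:X\dashrightarrow Y$ be a folded isogeny of projective K3 surfaces,
of degree $n>1$. The morphism $g:\tilde X\to Y$ is finite, and is branched
along $g(E)$. Denote its monodromy group by $G\subset S_n$. As $Y$ is
simply connected, $E$ is non-empty and $G$ is generated by the
{\bf meridians}, that is, the monodromies around the components of $g(E)$.

\begin{proposition}\label{index}
Assume that $n\geq3$ and that $G$ is doubly transitive. Then for all real
numbers $w_i$,
\[
\Big(\sum w_iC_i\Big)^2\leq(n-1)(n-4)\sum w_i^2 .
\]
\end{proposition}

\begin{proof}
By double transitivity, $\tilde X\times_Y\tilde X$ has two irreducible
components, the diagonal and a surface $W_0$. Near a point $(x,x)$ with
$x\in E$, the surface $W_0$ is the graph of the involution $v\mapsto-v$ of
the fold. In particular it is smooth there. Let $W$ be a resolution of
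$W_0$ which does not change these points, and let $p_1,p_2:W\to\tilde X$
be the projections. They have degree $n-1$.

Put $R_i=\{(x,x)\mid x\in E_i\}\subset W$. Each projection identifies a
neighbourhood of $R_i$ with a neighbourhood of $E_i$. So the $R_i$ are
disjoint $(-1)$-curves. For divisor classes $\alpha,\beta$ on $\tilde X$,
the identity $g^*g_*=1+p_{2*}p_1^*$ gives
\[
p_1^*\alpha\cdot p_2^*\beta=g_*\alpha\cdot g_*\beta-\alpha\cdot\beta .
\]
Set $e=\sum w_iE_i$, $s=\sum w_i^2$, $C=g_*e$, and consider the classes
\[
R=\sum w_iR_i,\qquad U=p_1^*e+p_2^*e,\qquad \Gamma=p_1^*g^*C .
\]
Their intersection numbers include
\[
R^2=-s,\qquad R\cdot U=-2s,\qquad R\cdot\Gamma=C^2,
\]
\[
U^2=2C^2-2(n-2)s,\qquad U\cdot\Gamma=2(n-1)C^2 .
\]
The products of $R$, $U$, $\Gamma$ with the pullback of a class $A$ on $Y$
are $C\cdot A$ multiplied by $1$, $2(n-1)$, $n(n-1)$ respectively. It
follows that
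\[
\rho=R-\frac{U}{n-2}+\frac{\Gamma}{(n-1)(n-2)}
\]
is orthogonal to $U$ and to all classes pulled back from $Y$. One of the
latter has positive square. The surface $W$ is connected, so the Hodge
index theorem gives
\[
0\geq\rho^2=\rho\cdot R
=-s+\frac{2s}{n-2}+\frac{C^2}{(n-1)(n-2)}
=\frac{C^2-(n-1)(n-4)s}{(n-1)(n-2)} .
\]
This is the required inequality.
\end{proof}

Multiplication by 2 on an elliptic K3 surface gives equality: there $n=4$
and each $C_i$ is a fibre.

\subsection{Surfaces of Picard rank one}

Assume now that $X$ and $Y$ have Picard rank one. For $H$ ample on $Y$, put
\[
\mu(f)=(f^*H)^2/H^2 .
\]
This number does not depend on $H$, and it is multiplicative under
composition.

\begin{lemma}\label{support}
Each meridian moves at most $n/2$ sheets. In particular $n\geq4$.
\end{lemma}

\begin{proof}
A component of $g(E)$ is a rational curve of positive square, hence is
singular. It is immersed, so some point $y$ lies on two distinct local
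branches. Over a small ball around $y$, the cover $g$ is a disjoint union
of trivial sheets and of double covers, each branched along a single smooth
branch. The meridians of our two branches therefore move disjoint sets of
sheets. They are conjugate in $G$, so these sets have the same size.
\end{proof}

\begin{lemma}\label{two-transitive}
If $G$ is doubly transitive, then $\mu(f)\leq(n-2)^2$.
\end{lemma}

\begin{proof}
Write $C_i=\beta_iH$. Proposition \ref{index} with $w_i=\beta_i$ gives
$H^2\sum\beta_i^2\leq(n-1)(n-4)$. By \eqref{pullback-square},
$\mu(f)=n+H^2\sum\beta_i^2\leq(n-2)^2$.
\end{proof}

\begin{lemma}\label{factor}
Any intermediate field of $\C(X)/\C(Y)$ is the function field of a K3
surface $X'$ of Picard rank one, and the isogenies $X\dashrightarrow X'$
and $X'\dashrightarrow Y$ are folded.
\end{lemma}

\begin{proof}
Normalizing $Y$ in this field, factor $g$ as
$\tilde X\xrightarrow{g_1}\tilde X'\xrightarrow{g_2}Y$. The local degree of
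$g$ is everywhere at most two. So at each point of $E$, one of the two
factors is a local isomorphism and the other is a fold. Elsewhere both are
local isomorphisms. In particular $\tilde X'$ is smooth.

The ramification curve $E'$ of $g_2$ is smooth. Its components are
rational, being images of components of $E$. It is also a canonical
divisor, so its components are $(-1)$-curves by adjunction. Contracting
them gives a surface $X'$ with trivial canonical bundle. It has no
holomorphic 1-forms, since $X$ dominates it. Its transcendental lattice has
rank 21, since it dominates $Y$. So $X'$ is a K3 surface of Picard rank
one, and $X'\dashrightarrow Y$ is folded.

The map $g_1$ is \'etale over $E'$, and $g_1^{-1}(E')$ is a union of
components of $E$. At the corresponding points of $X$, the map to $X'$ is
regular. The remaining components of $E$ are immersed in
$\tilde X'\setminus E'$. Hence $X\dashrightarrow X'$ is folded.
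\end{proof}

We need two facts on permutation groups. By a theorem of Burnside, a
transitive group of prime degree $p$ is doubly transitive or is contained
in $AGL_1({\mathbb F}_p)$. By a theorem of Wielandt (\cite{Wi}; see also
\cite{DW}), a primitive group of degree $p^2$ is doubly transitive, or is
contained in $AGL_2({\mathbb F}_p)$, or is contained in $S_p\wr S_2$ acting
on the square of a $p$-element set.

\begin{theorem}\label{upper}
Let $f$ be a folded isogeny of degree $p^2$ between projective K3 surfaces
of Picard rank one, where $p$ is prime. Then $\mu(f)\leq(p^2-2)^2$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is imprimitive. By Lemma \ref{factor}, $f$ is a
composition of two folded isogenies of degree $p$. By Lemma \ref{support},
$p\geq5$. A non-trivial element of $AGL_1({\mathbb F}_p)$ moves at least
$p-1>p/2$ points, so both factors have doubly transitive monodromy. Lemma
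\ref{two-transitive} gives $\mu(f)\leq(p-2)^4$, which is enough.

Suppose now that $G$ is primitive. By Lemma \ref{two-transitive} it
suffices to show that it is doubly transitive. This holds for all primitive
groups of degree 4, so let $p>2$. A non-trivial element of
$AGL_2({\mathbb F}_p)$ fixes at most $p$ points. If $G\subset S_p\wr S_2$,
then by primitivity some meridian exchanges the two factors, and such an
element also fixes at most $p$ points. As $p^2-p>p^2/2$, Lemma
\ref{support} excludes both cases.
\end{proof}

\section{Degenerations and a lower bound}\label{sec-degen}

\subsection{The map on the skeleton}

Let $X$ be a projective K3 surface over $K=\C((t))$, obtained from a family
over an algebraic curve. Assume that the degeneration is of {\bf type II}:
after a base change the monodromy is unipotent, and its logarithm $N$ has
$N\neq0$, $N^2=0$. We replace $K$ by finite extensions when needed.

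By \cite{Ku1} and \cite{PP}, $X$ has a {\bf Kulikov model}. This is a
semistable model, possibly not projective, on which a suitably scaled
$\Omega$ generates the relative canonical sheaf. Its special fibre is a
chain $V_0\cup\dots\cup V_c$, with $c\geq1$. The two end components are
rational. The others are birationally ruled over an elliptic curve $D$, and
their two double curves are sections. The rulings identify all double
curves with $D$.

Near the curve $V_i\cap V_{i+1}$ the model is $xy=t$, where $V_i$ is $y=0$.
For $0\leq s\leq1$, let $v_{i+s}$ be the monomial valuation with $v(x)=s$
and $v(y)=1-s$. These valuations form the {\bf skeleton} $\Sk=[0,c]$. We
use the following standard properties; see \cite{KS} and \cite{MN} for
skeleta and weights.

\begin{description}
\item[(a)] The divisorial valuations of weight zero are exactly the
rational points of $\Sk$. After a base change and toric blow-ups, any
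finite set of them is given by components of a Kulikov model.

\item[(b)] For a non-zero rational function $\phi$, the function
$s\mapsto v_s(\phi)$ is piecewise affine with rational coefficients. The
skeleton is a finite union of segments, on each of which one such function
is injective. (Use local equations of the components of a projective model
with simple normal crossings.) For a non-zero section $\sigma$ of a line
bundle, $s\mapsto v_s(\sigma)$ is concave on $[i,i+1]$, being a minimum of
affine functions.

\item[(c)] At an interior rational point $s$ the residue field is
$\C(D)(w)$, where $w$ has a simple zero on the next double curve and a
simple pole on the previous one. The residue of $\Omega$ is
$\pm dz\wedge dw/w$, for a holomorphic form $dz$ on $D$ independent of $s$.
If $v_s(\phi)=0$ and $\phi$ has residue $h(z)w^k$, then
$v_{s+\varepsilon}(\phi)=k\varepsilon$ for small $\varepsilon$ of either
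sign.
\end{description}

The last assertion follows from the local equation of the model: the
derivative of $v(\phi)$ along an edge leaving $s$ is the order of the
residue of $\phi$ along the corresponding double curve.

Let $f$ be a self-map of $X$ with multiplier $a\in\Z\setminus\{0\}$. By (a)
and Lemma \ref{weight}, $F(v)=v\circ f^*$ preserves the set of rational
points of $\Sk$. The map $F$ is continuous for pointwise convergence of
valuations, and $\Sk$ is compact. So $F$ is a continuous self-map of $\Sk$.
By (b), it is piecewise affine with rational break points. Its fibres are
finite, since a valuation has finitely many extensions to a finite field
extension.

\begin{proposition}\label{laps}
The skeleton is divided into finitely many segments, each of which $F$ maps
affinely onto all of $\Sk$. On each segment the slope is an integer $k$
dividing $a$. At the rational points inside this segment, the map of
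residue fields induces a self-map of $D$ of degree $(a/k)^2$.
\end{proposition}

\begin{proof}
Suppose that $s$ and $F(s)$ are interior rational points. We get a dominant
rational map $(z,w)\mapsto(z',w')$ between surfaces ruled over $D$. The
function $z'$ is constant on the rational fibres, so it comes from a
self-map of $D$. Write $dz'=m\,dz$. Lemma \ref{weight} and (c) give
\[
m\,dz\wedge\frac{dw'}{w'}=\pm a\,dz\wedge\frac{dw}{w} .
\]
Since $w'$ is a rational function, it follows that $w'=h(z)w^k$ for an
integer $k=\pm a/m$. The number $m$ is rational, and it is an algebraic
integer because it comes from an endomorphism of $D$. So $m\in\Z$, and the
self-map of $D$ has degree $m^2$.

Choose a rational function $\phi$ with value $0$ and residue $w'$ at
$F(s)$. Applying (c) at $F(s)$ and at $s$, we get
\[
F(s+\varepsilon)-F(s)=v_{F(s+\varepsilon)}(\phi)
=v_{s+\varepsilon}(\phi\circ f)=k\varepsilon
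\]
for small $\varepsilon$ of either sign. Thus an interior break point of $F$
must be mapped to an end of $\Sk$. The ends are also mapped to ends, as a
rational surface cannot dominate $D$. Dividing $\Sk$ at the finitely many
preimages of the ends gives the required segments.
\end{proof}

\subsection{Growth of degrees and non-existence of self-maps}

\begin{theorem}\label{lower}
Let $X\subset\PP^e_K$ be a K3 surface with a degeneration of type II. Let
$f$ be a rational self-map of $X$ with multiplier $\pm p$, where $p$ is
prime. If $f$ is given by forms of degree $l$, then $l\geq p^2$.
\end{theorem}

\begin{proof}
Let $\phi$ be a fixed non-zero rational function on $X$. Then
$\phi\circ f^N=\sigma_N/\sigma'_N$, where $\sigma_N$ and $\sigma'_N$ are
forms of degree $O(l^N)$. By Proposition \ref{laps}, the slopes of $F$ are
$\pm1$ or $\pm p$. A segment of slope $\pm1$ is the whole of $\Sk$. This
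leaves two cases.

\step{1} Suppose that $F$ is an isometry. It fixes the midpoint $v$ of
$\Sk$, and induces there a map $\alpha:D\to D$ of degree $p^2$. Take $\phi$
with $v(\phi)=0$ whose residue is a non-constant function $\psi\in\C(D)$.
The residue of $\phi\circ f^N$ is $\psi\circ\alpha^N$. Its polar divisor
consists of $p^{2N}\deg\psi$ fibres of the ruling, counted with
multiplicity. Lemma \ref{izumi}(ii) gives $p^{2N}=O(l^N)$.

\step{2} Suppose that all slopes are $\pm p$. Then $F^N$ has $p^N$ affine
branches, defined on segments of length $c/p^N$, which cross $\Sk$ in
alternating directions. Take $\phi$ with $v_0(\phi)\neq v_c(\phi)$, and put
\[
u_N(s)=v_{F^N(s)}(\phi)=v_s(\sigma_N)-v_s(\sigma'_N).
\]
On consecutive segments the mean slope of $u_N$ is alternately
$\delta p^N$ and $-\delta p^N$, for a constant $\delta\neq0$. The number of
these segments inside $[1/3,2/3]$ grows like $p^N$. So for large $N$ the
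total variation of the slope of $u_N$ on $[1/3,2/3]$ is at least a positive
constant times $p^{2N}$.

On the other hand, $s\mapsto v_s(\sigma_N)$ is concave on $[0,1]$. By Lemma
\ref{izumi}(i), its values at $0$, $1/3$, $2/3$, $1$ differ by $O(l^N)$.
Its slope on $[1/3,2/3]$ is therefore monotone and of size $O(l^N)$, and so
has total variation $O(l^N)$. The same holds for $\sigma'_N$. Again
$p^{2N}=O(l^N)$.

In both cases, letting $N$ tend to infinity gives $l\geq p^2$.
\end{proof}

\begin{corollary}\label{no-maps}
A complex projective K3 surface of Picard rank one has no folded self-map
of degree $p^2$, for any prime $p$.
\end{corollary}

\begin{proof}
Let $f$ be such a map of $X$, and write $f^*H=lH$. By Theorem \ref{upper},
$l\leq p^2-2$. By Remark \ref{square}, $f$ acts on $T$ as $\pm p$.

Take a projective family of K3 surfaces containing $X$, over an irreducible
variety $S$ which dominates the moduli space of polarized K3 surfaces of
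the same degree. By Proposition \ref{generic}, after shrinking $S$ and
passing to a finite cover, this family has a self-map with multiplier
$\pm p$, given on each fibre by forms of degree $l$.

The Baily--Borel compactification of the moduli space has one-dimensional
boundary components, and the arcs converging to their points give
degenerations of type II \cite{Sc}. The image of $S$ contains a dense
Zariski open set, so it contains a curve with such a point in its closure.
Lifting this curve to $S$ and completing, we obtain a surface and a map as
in Theorem \ref{lower}. Hence $l\geq p^2$, a contradiction.
\end{proof}

\begin{remark}\label{limits}
Theorem \ref{lower} does not extend to composite multipliers. Consider
multiplication by $m>1$ on the Kummer surface of a product of two elliptic
curves, one of which degenerates. It has multiplier $a=m^2$ and slopes
$\pm m$ on the skeleton, and the algebraic degrees of its iterates grow
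like $a^N$, not like $a^{2N}$. To treat all degrees by our method, one
would have to exclude this behaviour in Picard rank one.

The immersion hypothesis is used twice. A cusp on the image of an
exceptional curve enlarges the obstruction space in Step 1 of Proposition
\ref{generic}. It also lowers the square of the curve $R_i$, which weakens
Proposition \ref{index}.
\end{remark}

\end{document}
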